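\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=6.5in,textheight=9in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathscr D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}

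\title[MMSE dimension of self-similar measures]{Renewal theory and the MMSE dimension of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ have the self-similar distribution
\[
 \mu=\sum_{i=1}^Np_i\,\mu\circ S_i^{-1},\qquad S_i(x)=r_ix+b_i,
\]
of dimension $d>0$, with arbitrary overlaps. Its MMSE dimension, in the sense of Wu and Verd\'u, is the high signal-to-noise limit of the normalized minimum mean-square error of estimating $X$ in additive noise. We prove that this limit exists for every symmetric noise density of finite variance if and only if $d=1$ or the numbers $\log|r_i|$ do not lie in a discrete subgroup of $\R$. In all other cases it fails to exist for an open dense set of noise densities. For non-lattice systems in Gaussian noise the limit equals $d$. Hence every number in $(0,1)$ is the MMSE dimension of a singular continuous distribution. We also prove that the middle-third Cantor distribution has no MMSE dimension in Gaussian noise, confirming the oscillation observed numerically by Wu and Verd\'u.
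\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\NN$ be the set of even probability densities $\varphi$ on $\R$ with $v(\varphi)=\int z^2\varphi(z)\,dz<\infty$. It is a complete metric space for the distance
\[
 \|\varphi-\psi\|_*=\int_\R(1+z^2)|\varphi(z)-\psi(z)|\,dz.
\]
Let $X$ be a bounded random variable, let $Z$ be independent of $X$ with density $\varphi\in\NN$, and put $Y_u=\ee^uX+Z$. The signal-to-noise parameter is $\ee^{2u}$, and the normalized minimum mean-square error (MMSE) is
\begin{equation}\label{eq:m}
 m_\varphi(u)=\frac{\ee^{2u}}{v(\varphi)}\,\E\bigl(X-\E[X\mid Y_u]\bigr)^2\in[0,1].
\end{equation}
The \emph{MMSE dimension} of $X$ for the noise $\varphi$ is
\[
 \DD(X,\varphi)=\lim_{u\to\infty}m_\varphi(u),
\]
when the limit exists. It measures the asymptotic advantage of the best estimator over the best linear one. We write $\gamma$ for the standard Gaussian density.

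This notion was introduced by Wu and Verd\'u \cite{WV}. They showed that $\DD(X,\gamma)$ exists and equals R\'enyi's information dimension when the law of $X$ is discrete, absolutely continuous, or a mixture of the two. They extended these results to other noises under technical conditions. Singular continuous laws behave differently. For a class of self-similar inputs with a common contraction ratio, they proved that $m_\varphi$ is asymptotically periodic in $u$, and for the Cantor distribution they exhibited the oscillation numerically. The periodic function may be constant, as it is for the uniform distribution. Their work therefore leaves the following problem: \emph{which self-similar distributions have an MMSE dimension?}

Fix maps $S_i(x)=r_ix+b_i$, $1\le i\le N$, with $0<|r_i|<1$ and no common fixed point, and fix a probability vector $(p_i)$ with positive entries. Let $\omega_1,\omega_2,\ldots$ be independent symbols with law $(p_i)$. From now on,
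\begin{equation}\label{eq:X}
 X=\lim_{n\to\infty}S_{\omega_1}\circ\cdots\circ S_{\omega_n}(0),
\end{equation}
$\mu$ is the law of $X$, and $d$ is the Hausdorff dimension of $\mu$. Put
\[
 a_i=-\log|r_i|,\qquad \chi=\sum_{i=1}^Np_ia_i.
\]
The system is \emph{lattice}, with \emph{span} $T>0$, if the $a_i$ generate the group $T\Z$. Otherwise it is \emph{non-lattice}. For $\varepsilon>0$, let $\gamma_\varepsilon\in\NN$ be the density of $B+\varepsilon G$, where $B$ is a fair random sign and $G$ is an independent standard Gaussian variable.

\begin{theorem}\label{thm:main}
Let $X$ be as in \eqref{eq:X}.
\begin{enumerate}
\item If the system is non-lattice, then $\DD(X,\varphi)$ exists for every $\varphi\in\NN$.
\item If $d=1$, then $\DD(X,\varphi)=1$ for every $\varphi\in\NN$.
\item If the system is lattice and $d<1$, then the set of $\varphi\in\NN$ for which $\DD(X,\varphi)$ does not exist is open and dense. It contains $\gamma_\varepsilon$ for all sufficiently small $\varepsilon$.
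\end{enumerate}
\end{theorem}

Thus $X$ has an MMSE dimension for every noise exactly when $d=1$ or the system is non-lattice. No separation condition is assumed, and exact overlaps are allowed. In the non-lattice case the value of the limit depends on the noise, and Gaussian noise recovers the dimension.

\begin{theorem}\label{thm:value}
If the system is non-lattice, then $\DD(X,\gamma)=d$. If in addition $d<1$, then $\DD(X,\gamma_\varepsilon)\to0$ as $\varepsilon\to0$.
\end{theorem}

Theorem~\ref{thm:main}(iii) does not say whether the Gaussian density belongs to the open dense set. We prove that it does for the classical Cantor distribution and for thin two-digit Cantor measures.

\begin{theorem}\label{thm:cantor}
Let $X=\sum_{j\ge1}\pm\rho^j$, with independent fair signs. If $\rho=1/3$ or $0<\rho\le1/5$, then $\DD(X,\gamma)$ does not exist.
\end{theorem}

We know of no earlier proof of the case $\rho=1/3$. We do not decide the Gaussian question for every lattice system; see Conjecture~\ref{conj}.

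The dichotomy in Theorem~\ref{thm:main} resembles the one for Minkowski measurability of self-similar sets satisfying the open set condition; see Falconer \cite{Falconer} and Kombrink and Winter \cite{KW}. The use of renewal theory for such problems goes back to Lalley \cite{Lalley}. In that setting, separation controls the error term of the renewal equation. Here the error term is nonnegative, because knowing $\omega_1$ can only help an estimator. This sign makes the error integrable whatever the overlaps are. Conditioning on digits was already used in \cite{WV}.

For Gaussian noise, the error term is the derivative of the information that $Y_u$ carries about $\omega_1$. Wang and Tang \cite{WT} used this first-symbol information, for equal ratios and weights, to bound $H(\omega_1\mid X)$. We combine the corresponding identity with the formula of Guo, Shamai and Verd\'u \cite{GSV} and with the dimension formula of Feng and Hu \cite{FH}.

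The proof of oscillation compares two estimates for the noise $\gamma_\varepsilon$. When the distance between its two peaks matches a translation between two cylinders, the error is bounded below independently of $\varepsilon$. When $d<1$, the error averaged over scales tends to zero with $\varepsilon$. The second estimate uses a version of Hochman's argument for uniform entropy dimension \cite[Section~5]{Hochman}.

Section~\ref{sec:prelim} collects properties of the MMSE and the known results that we need. Section~\ref{sec:renewal} treats the renewal equation and proves the existence statements. Section~\ref{sec:lattice} proves the nonexistence statements. Section~\ref{sec:examples} gives examples and describes the remaining Gaussian case.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. We write $I$ for mutual information and $h$ for differential entropy; the standard facts about them that we use can be found in \cite{PW}. Let $X_n$ be the variable \eqref{eq:X} formed from $\omega_{n+1},\omega_{n+2},\ldots$. It has law $\mu$ and is independent of $\omega_1,\ldots,\omega_n$. Noise variables are always independent of the symbols.

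\subsection{Conditioning and continuity}
For a bounded random variable $W$ and an independent $Z$ with density $\varphi\in\NN$, set
\[
 M(W,\varphi)=\E\bigl(Z-\E[Z\mid W+Z]\bigr)^2=\E\bigl(W-\E[W\mid W+Z]\bigr)^2.
\]
Then $m_\varphi(u)=M(\ee^uX,\varphi)/v(\varphi)$. The two expressions give
\begin{equation}\label{eq:trivial}
 0\le m_\varphi(u)\le\min\{1,\ \ee^{2u}\Var(X)/v(\varphi)\}.
\end{equation}
Since $\varphi$ is even, $M(c\pm W,\varphi)=M(W,\varphi)$ for every constant $c$. We shall also use that the mean-square error does not increase when the conditioning $\sigma$-algebra is enlarged.

\begin{lemma}\label{lem:continuity}
The map $\varphi\mapsto m_\varphi$ is continuous from $\NN$ to the bounded functions on $\R$ with the supremum norm. Each $m_\varphi$ is uniformly continuous.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $W$. For $R>0$, the MMSE of $Z\ind_{\{|Z|\le R\}}$ given $W+Z$ is
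\[
 M_R(W,\varphi)=\inf_{|g|\le R}\iint\bigl(z\ind_{\{|z|\le R\}}-g(w+z)\bigr)^2\varphi(z)\,dz\,d\nu(w).
\]
The squared factor is at most $4R^2$. Hence $|M_R(W,\varphi)-M_R(W,\psi)|\le4R^2\delta$, where $\delta=\|\varphi-\psi\|_*$. Put $t_R(\varphi)=\int_{|z|>R}z^2\varphi(z)\,dz$. Both $M^{1/2}$ and $M_R^{1/2}$ are $L^2$ distances to the same subspace, so they differ by at most $t_R^{1/2}$. As $t_R(\psi)\le t_R(\varphi)+\delta$,
\[
 \bigl|M(W,\varphi)^{1/2}-M(W,\psi)^{1/2}\bigr|\le2\bigl(t_R(\varphi)+\delta\bigr)^{1/2}+2R\delta^{1/2}.
\]
This bound does not depend on $W$, and it is small if first $R$ is large and then $\delta$ is small. Since $v$ is positive and continuous on $\NN$, the first assertion follows.

Let $\varphi^{s}$ be the density of $\ee^{-s}Z$. Then $m_\varphi(u+s)=m_{\varphi^s}(u)$, and $\|\varphi^s-\varphi\|_*\to0$ as $s\to0$. This gives the second assertion.
\end{proof}

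\subsection{Dimension, information and renewal}
The following is the self-similar case of \cite[Theorem~2.8]{FH}. It requires no separation.

\begin{theorem}\label{thm:FH}
For $\mu$-almost every $x$,
\[
 \lim_{r\to0}\frac{\log\mu([x-r,x+r])}{\log r}=d=\frac{I(\omega_1;X)}{\chi}.
\]
\end{theorem}

In particular $d>0$. Otherwise $X$ would be independent of $\omega_1$, so $\mu$ would be invariant under each $S_i$, and the maps would have a common fixed point.

Let $\mathcal Q_n$ be the partition of $\R$ into half-open dyadic intervals of length $2^{-n}$, and let $H_n$ be the entropy of $\mu$ with respect to $\mathcal Q_n$. We use two consequences of exact dimensionality. First (see \cite{FLR}),
\begin{equation}\label{eq:entropy-dim}
 H_n/n\longrightarrow d\log2.
\end{equation}
Second, let $0<d'<d$ and $C\ge1$. Let $\mathcal U_L$ be the family of unions of at most $C2^{d'L}$ intervals of length at most $C2^{-L}$. Then
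\begin{equation}\label{eq:few}
 \sup_{U\in\mathcal U_L}\mu(U)\longrightarrow0\qquad(L\to\infty).
\end{equation}
Indeed, fix $d''\in(d',d)$. By Egorov's theorem, $\mu([x-r,x+r])\le r^{d''}$ for all small $r$, uniformly for $x$ in a set $A$ of measure close to one. For large $L$ this gives $\mu(U\cap A)\le C2^{d'L}(C2^{-L})^{d''}\to0$.

For Gaussian noise, put $F(u)=I(X;\ee^uX+G)$. The identity of Guo, Shamai and Verd\'u \cite[Theorem~1]{GSV} says that the derivative of mutual information with respect to the signal-to-noise ratio is half the MMSE. In our variables it reads
\begin{equation}\label{eq:IMMSE}
 F(u)=\int_{-\infty}^um_\gamma(s)\,ds.
\end{equation}

Finally, we use the renewal theorem in the following form; see \cite[Chapter~XI]{Feller}.

\begin{theorem}\label{thm:renewal}
Let $z$ be a bounded continuous function on $\R$ that tends to zero at $-\infty$. Suppose that $g(u)=z(u)-\sum_ip_iz(u-a_i)$ is nonnegative.
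\begin{enumerate}
\item In the non-lattice case, if $\sum_{n\in\Z}\sup_{[n,n+1]}g<\infty$, then $z(u)\to\chi^{-1}\int_\R g$ as $u\to\infty$.
\item In the lattice case, if $\sum_{k\in\Z}g(u+kT)<\infty$, then $z(u+nT)\to(T/\chi)\sum_{k\in\Z}g(u+kT)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\section{The renewal equation and its consequences}\label{sec:renewal}

\subsection{A nonnegative error term}
Define
\begin{equation}\label{eq:D}
 D_\varphi(u)=m_\varphi(u)-\sum_{i=1}^Np_i\,m_\varphi(u-a_i).
\end{equation}
On the event $\{\omega_1=i\}$ we have $\ee^uX=\ee^ub_i\pm\ee^{u-a_i}X_1$. The sum in \eqref{eq:D} is therefore the normalized MMSE given both $Y_u$ and $\omega_1$. Consequently $D_\varphi\ge0$.

\begin{proposition}\label{prop:Phi}
For every $\varphi\in\NN$ there is a continuous function $\Phi_\varphi:\R\to[0,1]$ such that $m_\varphi(u)-\Phi_\varphi(u)\to0$ as $u\to\infty$. It is constant in the non-lattice case and $T$-periodic in the lattice case. Its mean value is
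\begin{equation}\label{eq:mean}
 \overline\Phi_\varphi=\lim_{U\to\infty}\frac1U\int_0^Um_\varphi(u)\,du=\frac1\chi\int_\R D_\varphi(u)\,du.
\end{equation}
In the lattice case, moreover,
\begin{equation}\label{eq:persist}
 \Phi_\varphi(u)\ge\frac T\chi\,m_\varphi(u)\qquad(u\in\R).
\end{equation}
\end{proposition}

\begin{proof}
We omit the subscript $\varphi$. By \eqref{eq:trivial}, $m$ decays exponentially at $-\infty$. Integrating \eqref{eq:D} gives
\[
 \int_{-\infty}^UD(u)\,du=\sum_ip_i\int_{U-a_i}^Um(u)\,du\le\chi.
\]
Since $D\ge0$, it is integrable on $\R$.

Suppose that the system is non-lattice. Let $k$ be a continuous probability density supported in $[-1,1]$. The functions $z=m*k$ and $g=D*k$ satisfy the relation in Theorem~\ref{thm:renewal}, and
\[
 \sum_{n\in\Z}\sup_{[n,n+1]}g\le\|k\|_\infty\sum_{n\in\Z}\int_{n-1}^{n+2}D<\infty.
\]
Hence $m*k(u)\to\chi^{-1}\int D$. Since $m$ is uniformly continuous, $m*k$ tends uniformly to $m$ as the support of $k$ shrinks to zero. Thus $m(u)$ has the same limit.

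Suppose now that the system is lattice. Each $a_i/T$ is a positive integer, and summing \eqref{eq:D} gives
\[
 \sum_{k\le n}D(u+kT)=\sum_ip_i\sum_{j=0}^{a_i/T-1}m\bigl(u+(n-j)T\bigr).
\]
The right-hand side lies between $m(u+nT)$ and $\chi/T$. The series over all $k\in\Z$ therefore converges, and its sum is at least $m(u)$. By Theorem~\ref{thm:renewal},
\[
 m(u+nT)\longrightarrow\Phi(u):=\frac T\chi\sum_{k\in\Z}D(u+kT).
\]
This proves \eqref{eq:persist}. The convergence is uniform on $[0,T]$ by equicontinuity. Integrating over one period gives \eqref{eq:mean}.
\end{proof}

It follows that $\DD(X,\varphi)$ exists if and only if $\Phi_\varphi$ is constant. This proves Theorem~\ref{thm:main}(i). We also have
\begin{equation}\label{eq:Phi-cont}
 \|\Phi_\varphi-\Phi_\psi\|_\infty\le\|m_\varphi-m_\psi\|_\infty,
\end{equation}
so $\Phi_\varphi$ depends continuously on $\varphi$.

\subsection{Gaussian noise}

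\begin{lemma}\label{lem:gaussian}
For every system, $\overline\Phi_\gamma=d$.
\end{lemma}

\begin{proof}
Let $Y_u=\ee^uX+G$. The variables $\omega_1$ and $Y_u$ are conditionally independent given $X$. The chain rule gives
\[
 F(u)=I(\omega_1;Y_u)+I(X;Y_u\mid\omega_1)=I(\omega_1;Y_u)+\sum_ip_iF(u-a_i).
\]
For equal ratios and weights, this is the identity used in \cite[Section~3]{WT}. By \eqref{eq:IMMSE},
\[
 I(\omega_1;Y_u)=\int_{-\infty}^uD_\gamma(s)\,ds.
\]
Data processing gives $I(\omega_1;Y_u)\le I(\omega_1;X)$. On the other hand, $\ee^{-u}Y_u\to X$ almost surely, and mutual information is lower semicontinuous under weak convergence of joint laws. Hence $\int_\R D_\gamma=I(\omega_1;X)$. Now apply \eqref{eq:mean} and Theorem~\ref{thm:FH}.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:value}.

\subsection{Measures of dimension one}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
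The continuous function $\Phi_\gamma$ is at most one and has mean one. Thus $m_\gamma(u)\to1$.

Next consider a noise $Z=Z_0+\varepsilon G$, where $\varepsilon>0$ and $Z_0$ is bounded, symmetric and independent of $G$. Put $W=\ee^uX+\varepsilon G$ and $Y=W+Z_0$. Let $G'$ be a further independent standard Gaussian variable, let $R>0$, and put $\tau=(\varepsilon^2+R^2)^{1/2}$. Adding an independent variable does not decrease entropy. Together with data processing and the Gaussian capacity bound, this gives
\begin{align*}
 h(Y)\le h(Y+RG')&=h(W+RG')+I(Z_0;Y+RG')\\
 &\le h(W+RG')+I(Z_0;Z_0+RG')\le h(W+RG')+\frac{\E Z_0^2}{2R^2}.
\end{align*}
Also $h(\ee^uX+\sigma G)=h(G)+\log\sigma+F(u-\log\sigma)$ for $\sigma>0$. Using \eqref{eq:IMMSE}, we obtain
\[
 I(Z_0;Y)=h(Y)-h(W)\le\int_{u-\log\tau}^{u-\log\varepsilon}\bigl(1-m_\gamma(s)\bigr)\,ds+\frac{\E Z_0^2}{2R^2}.
\]
Let $u\to\infty$ and then $R\to\infty$. It follows that $I(Z_0;Y)\to0$. Since $\E Z_0=0$, Pinsker's inequality gives
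\[
 \E\bigl(\E[Z_0\mid Y]\bigr)^2\le2\|Z_0\|_\infty^2\,I(Z_0;Y)\longrightarrow0.
\]
Moreover, $Y$ is a function of $(W,Z_0)$, and $Z_0$ is independent of $(W,G)$. Hence
\[
 \E\bigl(\E[G\mid Y]\bigr)^2\le\E\bigl(\E[G\mid W]\bigr)^2=1-m_\gamma(u-\log\varepsilon)\longrightarrow0.
\]
Therefore $\E[Z\mid Y]\to0$ in $L^2$, and the normalized MMSE tends to one.

By truncation and Gaussian smoothing, the densities of such noises are dense in $\NN$. Lemma~\ref{lem:continuity} completes the proof.
\end{proof}

\section{Lattice systems and oscillation}\label{sec:lattice}

We first study the noise $Z=B+\varepsilon G$. The next three lemmas hold for lattice and non-lattice systems alike.

\subsection{A resonant scale}

\begin{lemma}\label{lem:resonance}
There are $u_0\in\R$ and $c>0$ such that $m_{\gamma_\varepsilon}(u_0)\ge c$ for all $0<\varepsilon\le1$.
\end{lemma}

\begin{proof}
Choose $i,j$ such that $S_i$ and $S_j$ have different fixed points. These maps do not commute, so $S_i\circ S_j-S_j\circ S_i$ is a nonzero constant $t$. Put $u_0=\log(2/|t|)$.

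Let $A$ be the event that $(\omega_1,\omega_2)$ is $(i,j)$ or $(j,i)$. Let $\mathcal G$ be generated by $A$, $X_2$ and $G$. On $A$ we can write $\ee^{u_0}X=\xi+B'$, where $\xi$ is $\mathcal G$-measurable and, given $\mathcal G$, the variables $B$ and $B'$ are independent fair signs. On this event, observing $Y_{u_0}$ in addition to $\mathcal G$ amounts to observing $B+B'$. If $B+B'=0$, then $B$ is still a fair sign.

Thus $\Var(Z\mid\mathcal G,Y_{u_0})=1$ on an event of probability $p_ip_j$. Hence $M(\ee^{u_0}X,\gamma_\varepsilon)\ge p_ip_j$. Since $v(\gamma_\varepsilon)=1+\varepsilon^2\le2$, we may take $c=p_ip_j/2$.
\end{proof}

\subsection{Typical scales}
Assume $d<1$ and fix $\beta\in(d,1)$. For integers $n\ge0$ and $L\ge1$, let $E_{n,L}$ be the union of the intervals $Q\in\mathcal Q_{n+L}$ such that
\[
 \mu(Q)>2^{-\beta L}\mu(\widehat Q),
\]
where $\widehat Q\in\mathcal Q_n$ contains $Q$. Each member of $\mathcal Q_n$ contains at most $2^{\beta L}$ such intervals. Nevertheless, these sparse sets carry most of the measure at most scales.

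\begin{lemma}\label{lem:sparse}
We have
\[
 \eta_L:=\limsup_{K\to\infty}\frac1K\sum_{n=0}^{K-1}\mu(\R\setminus E_{n,L})\longrightarrow0\qquad(L\to\infty).
\]
\end{lemma}

\begin{proof}
Write $\mathcal Q_n(x)$ for the member of $\mathcal Q_n$ containing $x$, and put
\[
 \Delta_{n,L}=\frac1L\log_2\frac{\mu(\mathcal Q_n(X))}{\mu(\mathcal Q_{n+L}(X))}\ge0.
\]
Almost surely, $X\notin E_{n,L}$ if and only if $\Delta_{n,L}\ge\beta$. Since $\E\Delta_{n,L}=(H_{n+L}-H_n)/(L\log2)$, equation \eqref{eq:entropy-dim} gives
\begin{equation}\label{eq:Delta-mean}
 \lim_{K\to\infty}\frac1K\sum_{n=0}^{K-1}\E\Delta_{n,L}=d.
\end{equation}

Fix $0<d'<d$. We claim that
\begin{equation}\label{eq:lower-tail}
 \theta_L:=\sup_{n\ge0}\PP(\Delta_{n,L}<d')\longrightarrow0\qquad(L\to\infty).
\end{equation}
Call $Q\in\mathcal Q_{n+L}$ heavy if $\mu(Q)>2^{-d'L}\mu(\widehat Q)$. The event in \eqref{eq:lower-tail} says that $X$ lies in a heavy interval. Each member of $\mathcal Q_n$ contains at most $2^{d'L}$ heavy intervals.

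Let $w$ be the shortest prefix of $(\omega_j)$ for which the corresponding composition $S_w$ has slope $r_w$ with $|r_w|\le2^{-n}$. Then $|r_w|\ge2^{-n}\min_i|r_i|$. Also $X=S_w(X')$, where $X'$ has law $\mu$ and is independent of $w$. The set $S_w(\supp\mu)$ meets at most $\operatorname{diam}(\supp\mu)+2$ members of $\mathcal Q_n$. Given $w$, the event therefore forces $X'$ into a union of at most $C2^{d'L}$ intervals of length at most $C2^{-L}$. Here $C$ depends only on the system. Thus \eqref{eq:few} implies \eqref{eq:lower-tail}.

Finally,
\[
 \Delta_{n,L}\ge d'\ind_{\{\Delta_{n,L}\ge d'\}}+(\beta-d')\ind_{\{\Delta_{n,L}\ge\beta\}}.
\]
Taking expectations and using \eqref{eq:Delta-mean}, we get $(\beta-d')\eta_L\le d-d'(1-\theta_L)$. Let $L\to\infty$ and then $d'\uparrow d$.
\end{proof}

\begin{lemma}\label{lem:mean-small}
If $d<1$, then $\overline\Phi_{\gamma_\varepsilon}\to0$ as $\varepsilon\to0$.
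\end{lemma}

\begin{proof}
Fix $L\ge1$. Let $u\in J_n:=[n\log2,(n+1)\log2)$, and put $r=\ee^{-u}$ and $\delta=2^{-n-L}$. For $k=1,2$, let $E^{(k)}$ be the closed $k\delta$-neighborhood of $E_{n,L}$. We observe $rY_u=X+rB+r\varepsilon G$. Estimate $B$ by
\[
 \widetilde B=\begin{cases}1,&rY_u-r\in E^{(1)},\\-1,&\text{otherwise}.\end{cases}
\]
Suppose that
\[
 X\in E_{n,L},\qquad \varepsilon|G|\le2^{-L},\qquad X-2r\notin E^{(2)}.
\]
Then $r\varepsilon|G|\le\delta$. If $B=1$, the point $rY_u-r$ is within $\delta$ of $X$, so it lies in $E^{(1)}$. If $B=-1$, it is within $\delta$ of $X-2r$, so it does not. In both cases $\widetilde B=B$.

We estimate the failure of the third condition by averaging over $u$. Fix $x\in\R$. As $u$ runs over $J_n$, the point $x-2\ee^{-u}$ moves monotonically through an interval of length $2^{-n}$, with speed at least $2^{-n}$. At most five members of $\mathcal Q_n$ lie within distance $2\delta$ of this interval. Its intersection with $E^{(2)}$ thus has length at most $5\cdot2^{\beta L}\cdot5\delta$. Consequently
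\[
 \bigl|\{u\in J_n:x-2\ee^{-u}\in E^{(2)}\}\bigr|\le25\cdot2^{-(1-\beta)L}.
\]
By Fubini's theorem,
\[
 \frac1{\log2}\int_{J_n}\PP(\widetilde B\ne B)\,du\le\mu(\R\setminus E_{n,L})+\PP(\varepsilon|G|>2^{-L})+\frac{25}{\log2}\,2^{-(1-\beta)L}.
\]
Using $\widetilde B$ as an estimator of $Z$ gives
\[
 m_{\gamma_\varepsilon}(u)\le\E(Z-\widetilde B)^2\le2\varepsilon^2+8\,\PP(\widetilde B\ne B).
\]
Average over $n$, apply \eqref{eq:mean}, and let $\varepsilon\to0$. We obtain
\[
 \limsup_{\varepsilon\to0}\overline\Phi_{\gamma_\varepsilon}\le8\eta_L+\frac{200}{\log2}\,2^{-(1-\beta)L}.
\]
The right-hand side tends to zero as $L\to\infty$, by Lemma~\ref{lem:sparse}.
\end{proof}

In the non-lattice case $\DD(X,\gamma_\varepsilon)=\overline\Phi_{\gamma_\varepsilon}$. The proof of Theorem~\ref{thm:value} is therefore complete.

\subsection{Generic noise}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
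By Lemma~\ref{lem:resonance} and \eqref{eq:persist}, $\Phi_{\gamma_\varepsilon}(u_0)\ge cT/\chi$ for all $\varepsilon\le1$. By Lemma~\ref{lem:mean-small}, the mean of $\Phi_{\gamma_\varepsilon}$ is smaller than $cT/\chi$ when $\varepsilon$ is small. For such $\varepsilon$ the function is not constant, and $\DD(X,\gamma_\varepsilon)$ does not exist. The set of $\varphi$ with nonconstant $\Phi_\varphi$ is open by \eqref{eq:Phi-cont} and Lemma~\ref{lem:continuity}.

To prove density, fix $\psi\in\NN$ and $u_1,u_2$ with $\Phi_\psi(u_1)\ne\Phi_\psi(u_2)$. Let $\varphi\in\NN$ be arbitrary, and put $\varphi_\tau=(1-\tau)\varphi+\tau\psi$. The function
\[
 \Theta(\tau)=v(\varphi_\tau)\bigl(\Phi_{\varphi_\tau}(u_1)-\Phi_{\varphi_\tau}(u_2)\bigr)
\]
is continuous on $[0,1]$, and $\Theta(1)\ne0$. We show that it is real-analytic on $(0,1)$.

For a bounded random variable $W$, let
\[
 g_\varphi(y)=\E\,\varphi(y-W),\qquad k_\varphi(y)=\E\bigl[(y-W)\varphi(y-W)\bigr].
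\]
Then $g_\varphi$ is the density of $W+Z$, and $k_\varphi/g_\varphi$ is the conditional mean of $Z$. With the convention $0/0=0$, we have $\int k_\varphi^2/g_\varphi\le v(\varphi)$ and
\begin{equation}\label{eq:analytic}
 M(W,\varphi_\tau)=(1-\tau)v(\varphi)+\tau v(\psi)-\int_\R\frac{\bigl((1-\tau)k_\varphi+\tau k_\psi\bigr)^2}{(1-\tau)g_\varphi+\tau g_\psi}\,dy.
\end{equation}
Let $\tau$ be complex with real part $s\in(0,1)$. The denominator has modulus at least $(1-s)g_\varphi+sg_\psi$. The integrand therefore has modulus at most
\[
 \frac{2|1-\tau|^2}{1-s}\,\frac{k_\varphi^2}{g_\varphi}+\frac{2|\tau|^2}{s}\,\frac{k_\psi^2}{g_\psi}.
\]
Thus \eqref{eq:analytic} defines a holomorphic function on the strip $0<\operatorname{Re}\tau<1$. It is bounded on compact subsets uniformly in $W$. For real $\tau\in(0,1)$,
\[
 \Theta(\tau)=\lim_{n\to\infty}\bigl(M(\ee^{u_1+nT}X,\varphi_\tau)-M(\ee^{u_2+nT}X,\varphi_\tau)\bigr).
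\]
By Vitali's theorem, $\Theta$ extends holomorphically to the strip.

Since $\Theta$ is continuous at $1$ and $\Theta(1)\ne0$, its zeros in $(0,1)$ are isolated. Hence there are arbitrarily small $\tau>0$ for which $\Phi_{\varphi_\tau}$ is not constant. As $\|\varphi_\tau-\varphi\|_*=\tau\|\psi-\varphi\|_*$, density follows.
\end{proof}

\subsection{Cantor measures in Gaussian noise}
For $X=\sum_{j\ge1}\pm\rho^j$ with $\rho<1/2$, we have $T=\chi=\log(1/\rho)$ and $d=\log2/\log(1/\rho)$. By Lemma~\ref{lem:gaussian}, it suffices to find one value of $\Phi_\gamma$ different from $d$.

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Suppose first that $\rho\le1/5$, so that $d<0.431$. Reveal all signs except the first, and put $s=\ee^{2u}\rho^2$. What remains is the observation $\sqrt s\,B+G$ of a fair sign $B$. Its density is $\gamma(y)\ee^{-s/2}\cosh(\sqrt s\,y)$, and the conditional variance of $B$ is $\sech^2(\sqrt s\,y)$. By \eqref{eq:persist} and $\cosh x\le\ee^{x^2/2}$,
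\[
 \Phi_\gamma(u)\ge m_\gamma(u)\ge s\ee^{-s/2}\,\E\sech(\sqrt s\,G)\ge\frac{s\ee^{-s/2}}{\sqrt{1+s}}.
\]
At $s=7/5$ the last expression exceeds $0.448$, and hence exceeds $d$.

Now let $\rho=1/3$, so that $d>0.6309$. Put $u_n=\log(2\pi3^n)$ and $Y=2\pi3^nX+G$. The variable $3^nX-X_n$ is a sum of $n$ odd integers. Therefore
\[
 Y/2-n\pi\equiv V\pmod{2\pi},\qquad V:=\pi X_n+G/2.
\]
The law of $V$ does not depend on $n$, and
\[
 c_k:=\E\cos kV=\ee^{-k^2/8}\prod_{j\ge1}\cos\frac{\pi k}{3^j}.
\]
If $f$ is a nonzero real trigonometric polynomial, then $f(V)$ is a function of $Y$. The Cauchy--Schwarz inequality and Gaussian integration by parts give
\begin{equation}\label{eq:test}
 1-m_\gamma(u_n)=\E\bigl(\E[G\mid Y]\bigr)^2\ge\frac{\bigl(\E[Gf(V)]\bigr)^2}{\E f(V)^2}=\frac{\bigl(\E f'(V)\bigr)^2}{4\,\E f(V)^2}.
\end{equation}
We choose
\[
 f(t)=7\sin t-9\sin2t+3\sin3t-3\sin4t+\sin5t-\sin6t.
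\]
Expanding $f'$ and $f^2$ in cosines, we find
\begin{align*}
 \E f'(V)&=7c_1-18c_2+9c_3-12c_4+5c_5-6c_6,\\
 2\,\E f(V)^2&=150-206c_1+59c_2+60c_3-91c_4+82c_5-77c_6\\
 &\qquad+50c_7-33c_8+12c_9-7c_{10}+2c_{11}-c_{12}.
\end{align*}
For $k\ge9$ we have $|c_k|\le\ee^{-81/8}<10^{-4}$. For $k\le8$, omitting the factors with $j>8$ changes $c_k$ by less than $10^{-6}$, since $\cos x\ge1-x^2/2$. Evaluating the remaining finite products gives the following values, each with error less than $10^{-4}$.
\begin{center}\small
\begin{tabular}{c|rrrrrrrr}
$k$&1&2&3&4&5&6&7&8\\\hline
$c_k$&$0.4115$&$-0.2253$&$-0.1514$&$-0.0104$&$-0.0031$&$-0.0041$&$-0.0006$&$0.0001$
\end{tabular}
\end{center}
The absolute values of the coefficients of the $c_k$ sum to $57$ in the first expansion and to $680$ in the second. Hence
\[
 \E f'(V)>5.7072-0.0057>5.7,\qquad 2\,\E f(V)^2<43.8289+0.068<43.9.
\]
By \eqref{eq:test}, $1-m_\gamma(u_n)>5.7^2/87.8>0.37$ for every $n$. Thus $\Phi_\gamma(\log2\pi)\le0.63<d$.
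\end{proof}

\section{Examples and remaining cases}\label{sec:examples}

\subsection{Examples}

\begin{example}
Let $S_1(x)=x/3$ and $S_2(x)=(2x+1)/3$, with weights $p$ and $1-p$. The system is non-lattice, because $\log2/\log3$ is irrational. The intervals $S_1[0,1]$ and $S_2[0,1]$ meet in one point, so $X$ determines $\omega_1$ almost surely. By Theorems~\ref{thm:value} and~\ref{thm:FH},
\[
 \DD(X,\gamma)=\frac{-p\log p-(1-p)\log(1-p)}{p\log3+(1-p)\log(3/2)}.
\]
As $p$ ranges over $(0,1/3)$, this takes every value in $(0,1)$. The corresponding laws are singular continuous, since they are exact dimensional with $0<d<1$. For each of them, $\DD(X,\varphi)$ exists for all $\varphi\in\NN$, and its infimum over $\varphi$ is zero.
\end{example}

\begin{example}
Let $X=\sum_{j\ge1}\pm\lambda^j$ with $1/2<\lambda<1$. This is a lattice system with overlaps. By Theorem~\ref{thm:main}, $X$ has an MMSE dimension for every noise if and only if the Bernoulli convolution has dimension one. This holds for all transcendental $\lambda$ \cite{Varju}. It fails when $1/\lambda$ is a Pisot number \cite{Garsia,Hochman}.
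\end{example}

\begin{example}
Let $X=\sum_{j\ge1}3^{-j}\xi_j$, with $\xi_j$ independent and uniform on $\{0,1,\sqrt2\}$. Its law is supported on a Lebesgue null set \cite{Kenyon}, but it has dimension one \cite{Hochman}. Hence $\DD(X,\varphi)=1$ for every $\varphi\in\NN$. The hypothesis $d<1$ in Theorem~\ref{thm:main}(iii) therefore cannot be replaced by singularity.
\end{example}

\subsection{Lattice systems in Gaussian noise}
The results are summarized below.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
System & General noise & Gaussian noise\\
\midrule
$d=1$ & Limit $1$ & Limit $1$\\
$d<1$, non-lattice & Limit exists and depends on the noise & Limit $d$\\
$d<1$, lattice & No limit on an open dense set & Asymptotically periodic, mean $d$\\
\bottomrule
\end{tabular}
\end{center}
In the last entry, we have proved that the periodic function is nonconstant only for the measures in Theorem~\ref{thm:cantor}. We expect this in general.

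\begin{conjecture}\label{conj}
If the system is lattice and $d<1$, then $\DD(X,\gamma)$ does not exist.
\end{conjecture}

By the proofs of Proposition~\ref{prop:Phi} and Lemma~\ref{lem:gaussian}, the conjecture says that
\[
 \int_\R\ee^{2\pi iku/T}\,\frac{d}{du}I(\omega_1;\ee^uX+G)\,du\ne0
\]
for at least one nonzero integer $k$.

\begin{thebibliography}{99}
\bibitem{Falconer} K. J. Falconer, On the Minkowski measurability of fractals, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 1115--1124.
\bibitem{FLR} A.-H. Fan, K.-S. Lau and H. Rao, Relationships between different dimensions of a measure, \emph{Monatsh. Math.} \textbf{135} (2002), 191--201.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, second ed., Wiley, New York, 1971.
\bibitem{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function systems, \emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 1435--1500.
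\bibitem{Garsia} A. M. Garsia, Entropy and singularity of infinite convolutions, \emph{Pacific J. Math.} \textbf{13} (1963), 1159--1169.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} \textbf{51} (2005), 1261--1282.
\bibitem{Hochman} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} \textbf{180} (2014), 773--822.
\bibitem{Kenyon} R. Kenyon, Projecting the one-dimensional Sierpinski gasket, \emph{Israel J. Math.} \textbf{97} (1997), 221--238.
\bibitem{KW} S. Kombrink and S. Winter, Lattice self-similar sets on the real line are not Minkowski measurable, \emph{Ergodic Theory Dynam. Systems} \textbf{40} (2020), 221--232.
\bibitem{Lalley} S. P. Lalley, The packing and covering functions of some self-similar fractals, \emph{Indiana Univ. Math. J.} \textbf{37} (1988), 699--710.
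\bibitem{PW} Y. Polyanskiy and Y. Wu, \emph{Information Theory: From Coding to Learning}, Cambridge University Press, Cambridge, 2025.
\bibitem{Varju} P. P. Varj\'u, On the dimension of Bernoulli convolutions for all transcendental parameters, \emph{Ann. of Math.} \textbf{189} (2019), 1001--1011.
\bibitem{WT} Z. Wang and W. Tang, Entropy and frame measures for self-similar measures, preprint, arXiv:2611.09190, 2026.
\bibitem{WV} Y. Wu and S. Verd\'u, MMSE dimension, \emph{IEEE Trans. Inform. Theory} \textbf{57} (2011), 4857--4879.
\end{thebibliography}
\end{document}
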